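# Phase Winding a Two-Component BEC beyond the Spin Healing Length: Critical Winding Law and Stable Moving Magnetic Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Rabi drive with a frequency gradient winds a two-component BEC into a moving spin pattern. In experiment the winding stopped when the domains approached twice the spin healing length. We derive the critical winding from the nonlinear Gross-Pitaevskii equations for the dressed states of a uniform cloud, with a sharp constant in the limit of weak noise. The healing length bounds the domain size at breakup only from above. For faster winding this size falls as the inverse cube root of the gradient. Beyond a threshold gradient, which we locate within a factor of two, there is no critical winding. The pattern then remains nonlinearly stable for all time while its period shrinks to zero.

---

Spiral order is the simplest periodic arrangement of spins, and a two-component BEC offers a direct way to make it: a gradient in the precession frequency twists the pseudospin into a helix. Compact clouds twist and untwist periodically [1]. In an elongated cloud, Hamner *et al.* [2] instead observed a critical winding, followed by a moving order that resembles an antiferromagnet. They reproduced this numerically and identified the limiting domain size with about twice the spin healing length $\zeta$. Ramsey winding has since been used to make dense soliton arrays [3]. A helix is a counterflow of two superfluids, and the instability of steady counterflow is well understood [4–6]. Its onset under a gradient has been observed [7,8], and Ref. [7] allowed for the delay by subtracting one inverse growth rate. Related instabilities occur in spin-polarized quantum fluids [9]. To our knowledge, neither the critical winding nor the stability of continued winding has been derived from the nonlinear equations.

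In this Letter, we obtain both for a uniform cloud. The winding ends when the accumulated growth of one mode compensates for the smallness of the noise. This criterion is familiar from delayed bifurcations [10]. We prove that it is sharp here despite the coupling of infinitely many modes, up to a relative velocity of twice the sound speed. We also show that the total growth is finite, and that a sufficiently quiet helix winds forever, although every steady helix above the critical velocity has unstable modes.

To describe the winding, consider the dressed states $\psi_\pm$ of a strong drive, with energies $\pm\hbar\Omega_{\rm eff}(z)/2$. Near resonance they are equally populated. Averaging the interaction energy over the Rabi phase gives the known intra- and intercomponent couplings [11]

$$g=\tfrac14(g_{\uparrow\uparrow}+g_{\downarrow\downarrow}+2g_{\uparrow\downarrow}),\qquad \kappa g=\tfrac12(g_{\uparrow\uparrow}+g_{\downarrow\downarrow}).$$

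We assume $0<\kappa\le1$; Ref. [2] has $\kappa=0.997$. We model the bulk of the cloud by a uniform density $n$ per component and a uniform winding rate $f=-\partial_z\Omega_{\rm eff}>0$. In units where $\hbar$, the mass $M$ and $c=\sqrt{gn/M}$ equal one, with densities measured in units of $n$,

$$i\partial_t\psi_\pm=\left[-\tfrac12\partial_z^2\mp\tfrac12fz+|\psi_\pm|^2+\kappa|\psi_\mp|^2\right]\psi_\pm. \tag{1}$$

The Rabi average, the equal populations and the uniform bulk are modeling assumptions. The theorem below concerns Eq. (1) and involves no further approximation.

Put $k=ft$ and $\psi_\pm=\phi_\pm\exp[\pm ikz/2-i(1+\kappa)t-if^2t^3/24]$. With $\partial=\partial_z$ and $\rho_\pm=|\phi_\pm|^2$,

$$i\dot\phi_\pm=(T_\pm+U_\pm)\phi_\pm,\qquad T_\pm=-\tfrac12\partial^2\mp\tfrac{ik}{2}\partial,\qquad U_\pm=\rho_\pm-1+\kappa(\rho_\mp-1). \tag{2}$$

The solution $\phi_\pm=1$ is the regular moving order. Its bare spin polarization is $\cos[kz-\Omega_{\rm eff}(0)t]$, with domains of size $d=\pi/k$. We allow perturbations of period $L$ with $\langle\rho_\pm\rangle=1$, where brackets denote the spatial mean. Their size is $D=\langle|\partial\phi_+|^2+|\partial\phi_-|^2\rangle^{1/2}$.

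To first order, a density wave of wave number $q$ obeys

$$\left[(i\partial_t\mp qk/2)^2-q^2c_q^2\right]\delta\rho_\pm=\kappa q^2\,\delta\rho_\mp,\qquad c_q^2=1+q^2/4 .$$

At frozen $k$ this gives the standard growth rate [4] $\gamma(q,k)=|q|y$, where

$$y^2=\sqrt{c_q^2k^2+\kappa^2}-c_q^2-k^2/4 \tag{3}$$

when the right side is positive, and $\gamma=0$ otherwise. Instability begins at $k_c=2\sqrt{1-\kappa}$, which equals $1/(\sqrt2\,\zeta)$ with $\zeta$ defined as in Ref. [2]. We introduce the gains

$$G_q(k)=\int_0^k\gamma(q,k')\,dk',\qquad G(k)=\max_qG_q(k),\qquad G_\infty=\sup_kG(k). \tag{4}$$

Equation (3) is equivalent to $|(k/2+iy)^2-c_q^2|=\kappa$, a Cassini oval, and $G_q(\infty)$ is $|q|$ times the area of one loop. The map $\xi=(k/2+iy)^2$ turns this area into $\int d^2\xi/(4|\xi|)$ over a disk. In polar coordinates, with $c_q^2\sin(\arg\xi)=\kappa\sin\theta$, we find

$$G_q(\infty)=\kappa^2|q|\int_0^{\pi/2}\frac{\cos^2\theta\,d\theta}{\sqrt{c_q^4-\kappa^2\sin^2\theta}} . \tag{5}$$

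The integral lies between $\pi/(4c_q^2)$ and $1/c_q^2$, and $\max_q|q|/c_q^2=1$. Hence $\pi\kappa^2/4\le G_\infty\le\kappa^2$.

**Theorem.** *Fix $L$ and $\lambda>0$, and consider all initial states of Eq. (2) with $D(0)\le\delta=e^{-\lambda/f}$. As $f\to0$:*

*(i) If $k\le2$ and $G(k)<\lambda$, or if $2G(k)<\lambda$, then $D\to0$ uniformly over these states and over $0\le t\le k/f$.*

*(ii) If $G(k)>\lambda$ and $L$ is large enough, one of these states reaches a value $D=D_0>0$, independent of $f$, by the time $k/f$.*

*(iii) If $\lambda>2G_\infty$, then $D\to0$ uniformly over these states and over all $t\ge0$.*

*Moreover, for every fixed $f>0$ the winding solution is Lyapunov stable: $\sup_{t\ge0}D(t)\to0$ as $D(0)\to0$.*

Parts (i) and (ii) fix the critical winding $k_*$, whenever $k_*<2$, by

$$G(k_*)=f\Lambda,\qquad \Lambda=\ln(1/\delta). \tag{6}$$

For $k\ll1$, Eq. (3) becomes $\gamma=\tfrac12|q|\sqrt{k^2-k_q^2}$ with $k_q^2=k_c^2+q^2$. Restoring units through $\ell=(\hbar/Mf)^{1/3}$, we obtain

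$$\Lambda=\frac{\ell^3}{4}\max_{q>0}\,q\left[k_*\sqrt{k_*^2-k_q^2}-k_q^2\operatorname{arccosh}\frac{k_*}{k_q}\right]. \tag{7}$$

The maximum lies at $q^2=(k_*^2-k_c^2)/4$ near threshold and at $q=0.457k_*$ far above it. The two limits are

$$k_*\simeq k_c+\left(\frac{8\Lambda}{\sqrt3\,k_c\ell^3}\right)^{1/2}\quad(k_c^3\ell^3\gg\Lambda),\qquad d_*\simeq\frac{1.28\,\ell}{\Lambda^{1/3}}\quad(k_c^3\ell^3\ll\Lambda). \tag{8}$$

The healing length thus gives the *largest* domain size at breakup, $\pi\sqrt2\,\zeta$, which is reached for infinitely slow winding. In the second limit it drops out.

The parameters of Ref. [2] give $f=1.29\ \mu{\rm m}^{-1}{\rm s}^{-1}$, $\ell=8.3\ \mu$m and $k_c=0.22\ \mu{\rm m}^{-1}$. In our units $f\approx2\times10^{-4}$. For an assumed noise amplitude between 10% and 1%, Eq. (7) yields $d_*=6.6$–$5.6\ \mu$m at $t=0.37$–$0.43$ s. The reported values are $8\ \mu$m and about $0.3$ s. This comparison is rough, since Eq. (7) omits prefactors and the edges of the cloud. It does show why $2\zeta=6.4\ \mu$m fits at that gradient. A tenfold larger $f$ would separate the two criteria, as Eq. (7) then gives $d_*<3.8\ \mu$m.

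At much larger winding rates the behavior changes qualitatively. By (ii) and (iii), the threshold for unlimited winding lies between $f\Lambda=G_\infty$ and $2G_\infty$, in units of $M^2c^3/\hbar^2$. Above it, each mode crosses its unstable window before it can grow large.

To prove the theorem, we first remove the global phases as in Ref. [12]. Write $\phi_\pm=e^{i\theta_\pm(t)}(A_\pm+u_\pm)$, with $\langle u_\pm\rangle=0$ and $A_\pm=(1-\langle|u_\pm|^2\rangle)^{1/2}$. Then

$$i\dot u_\pm=T_\pm u_\pm+h_\pm-\langle h_\pm\rangle-u_\pm\frac{{\rm Re}\langle h_\pm\rangle}{A_\pm},\qquad h_\pm=U_\pm(A_\pm+u_\pm). \tag{9}$$

The norm $\|u\|=D$ is equivalent to that of the Sobolev algebra $H^1$, and the flow of $T_\pm$ preserves it. The remaining terms are independent of $t$ and $f$, and analytic in $(u,\bar u)$ on a ball of some radius $r_0$. Let $S(t,s)$ be the propagator of the linearized equation and $S_q$ its block at $q\in(2\pi/L)\mathbb Z$. The constants $C$, and those implied by $\lesssim$, may depend on $L$.

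**Lemma 1.** *For every $\epsilon>0$, all sufficiently small $f$, and all $0\le s\le t$,*

$$f\ln\|S(t,s)\|\le\max_q[G_q(ft)-G_q(fs)]+\epsilon .$$

*For fixed $q$ and $k$, also $f\ln\|S_q(k/f,0)\|\ge G_q(k)-\epsilon$.*

*Proof.* Use the Bogoliubov bases of the two separate components. This change of basis is constant in time and uniformly well conditioned for $|q|\ge2\pi/L$. The generator of $S_q$ becomes a diagonal matrix with entries $\pm qc_q\pm qk/2$, plus a constant matrix of norm at most 2 that links only different components. Let $\Gamma(t)$ be the smallest gap between linked entries.

Where $\Gamma$ exceeds a large constant $\Gamma_0(L)$, we separate the components perturbatively and then diagonalize each $2\times2$ block, whose splitting is $2|q|c_q\ge4\pi/L$. The eigenvector matrix satisfies $V=1+O(1/\Gamma)$ and $\dot V=O(|q|f/\Gamma^2)$. The eigenvalues are real, because each is isolated near a real number and the characteristic polynomial is real. Since $\Gamma$ has three linear pieces of slope $\pm|q|f$, we have $\int\|V^{-1}\dot V\|dt\lesssim1$. These stretches cost only a constant factor.

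The remaining time is $O(1/(|q|f))$, which costs at most $e^{\epsilon/2f}$ for $|q|$ above some $q_0(\epsilon)$. For the finitely many smaller $q$, the remaining range of $k$ is bounded. There the Schur form bounds the frozen propagator over a time $\tau$ by $C(1+\tau)^3e^{\gamma\tau}$, and freezing causes an error $O(f)$ per step at fixed $\tau$. Taking $\tau$ large and then $f$ small proves the upper bound. The same argument bounds $S_q^{-1}$ by the gain of that mode.

On a closed interval inside the unstable window, the eigenvalues are simple and the growing one is strictly dominant. In the eigenbasis the generator is diagonal up to $O(f)$. The cone in which the growing amplitude exceeds the norm of the others is therefore invariant, and that amplitude grows at a rate $\gamma-O(f)$. Let the interval nearly exhaust the part of the window below $k$, and bound $S_q^{-1}$ outside it. This gives the lower bound. ∎

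The nonlinearity could invalidate Eq. (6), because the most amplified mode is not the fastest growing one and may seed it. The next inequality excludes this.

**Lemma 2.** *For $k_1\le k_2\le2$,* $\ \max_q[G_q(k_2)-G_q(k_1)]\le2[G(k_2)-G(k_1)]$.

*Proof.* Fix $k_c<k\le2$ and set $\beta=q^2/4$, $B=(k^2-k_c^2)/4\le\kappa$, $v=B-\beta$ and $X=\beta/B$. Then

$$\gamma^2=4\beta vR^2,\qquad R^2=\frac{y^2}{v}=\frac{2\kappa-v}{\sqrt{c_q^2k^2+\kappa^2}+c_q^2+k^2/4}.$$

Since $y^2$ is concave in $\beta$ and vanishes at $\beta=B$, the factor $R$ increases with $\beta$. The denominator also increases, so $\partial_\beta\ln R^2\le1/(2\kappa-v)\le1/(B+\beta)$. Thus, as functions of $X$,

$$\frac{\gamma^2}{X(1-X)}\ \text{ increases},\qquad \frac{\gamma^2}{X(1-X^2)}\ \text{ decreases}. \tag{10}$$

Let $X_*$ maximize $G_q(k)$. If $X>1/\sqrt3$, then $\gamma$ decreases with $\beta$ at this and every earlier unstable $k'$. Hence $X_*\le1/\sqrt3$.

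If $X\le1/10$, Eq. (10) bounds $\partial_\beta G_q$ from below by a positive multiple of

$$\int_0^{9\beta}R\,\frac{\sqrt{v+\beta}}{k'}\,\frac{v-\beta}{\sqrt{v(v+\beta)}}\,dv,\qquad k'^2=k_c^2+4(v+\beta).$$

The middle factor is nondecreasing in $v$. The numerator of $R^2$ lies in $[\kappa,2\kappa]$ and its denominator in $[2,4.5]$, so $R$ varies by less than a factor $2.2$. The last factor has the antiderivative $\sqrt{v(v+\beta)}-3\beta\operatorname{arcsinh}\sqrt{v/\beta}$. Its negative part integrates to $-1.23\beta$ and its positive part to $5.26\beta$. The integral is therefore positive, and $X_*\ge1/10$.

Using Eq. (10) on each side of $X_*$ gives

$$\frac{\gamma^2(X_*)}{\max_q\gamma^2}\ge\min\left\{4X_*(1-X_*),\ \tfrac{3\sqrt3}{2}X_*(1-X_*^2)\right\}>\frac14 .$$

Thus $G'\ge\frac12\max_q\gamma$ almost everywhere, and integration proves the lemma. ∎

For part (i), Duhamel's formula gives

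$$\|u(t)-S(t,0)u(0)\|\le C\int_0^t\|S(t,s)\|\,\|u(s)\|^2ds .$$

The linear term is at most $\Theta(t)=\exp\{[G(ft)-\lambda+\epsilon]/f\}$. Suppose $\|u\|\le2\Theta$ up to time $t$. By Lemmas 1 and 2, the right side is at most

$$4Ct\,\Theta(t)\exp\{[\chi\, G(ft)-\lambda+2\epsilon]/f\},$$

with $\chi=1$ for $ft\le2$ and $\chi=2$ in general. For small $\epsilon$ this is $o(\Theta)$, so the supposition persists and (i) follows. If $\lambda>2G_\infty$, the same argument keeps $D$ exponentially small up to any fixed power of $1/f$ in time.

For part (ii), take $L$ so large that $G_q(k)>\lambda$ for an allowed $q$. Set $t_1=k/f$ and choose a unit vector $u_0$ that attains $\|S_q(t_1,0)\|$. Suppose that all the data $su_0$ with $-\delta\le s\le\delta$ obey $\|u\|\le\eta r_0$ until $t_1$. We continue the solution to complex $s=\delta\cos\alpha$, treating $u$ and $\bar u$ as independent. By Gronwall's inequality, a solution of size $\sqrt\eta\,r_0$ stays within the ball of radius $r_0$ for a time $\tau=\ln(1/\eta)/(2C)$.

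We claim that at time $j\tau\le t_1$ the solution is holomorphic and bounded by $\sqrt\eta\,r_0$ for $|{\rm Im}\,\alpha|\le2^{-j}$. This holds for $j=0$. One step later the bound is $r_0$ on the same strip and $\eta r_0$ on the real axis. Hadamard's three-lines theorem restores the bound $\sqrt\eta\,r_0$ on half the strip, which proves the claim.

At $t_1$ the solution is therefore bounded by $r_0$ on the disk $|s|\le\delta\,2^{-t_1/\tau}$. Cauchy's estimate at $s=0$ and Lemma 1 give

$$G_q(k)-\epsilon\le\lambda+\frac{2Ck\ln2}{\ln(1/\eta)}+O(f).$$

This is false for sufficiently small fixed $\epsilon$ and $\eta$, which proves (ii).

Stability for all time requires more, since perturbations do not decay and new resonances keep arriving. We use the internal energy of the two components,

$$E=\tfrac12\sum_\pm\langle|\partial\phi_\pm|^2+(\rho_\pm-1)^2\rangle,\qquad \tfrac12D^2\le E\lesssim D^2\quad(D\le1).$$

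**Lemma 3.** *Let $f\le1$ and $K\ge16$. There is $c_0(L)>0$ such that $E$ varies by $\lesssim f^{-7}K^{-1/4}$ on any time interval where $K\le k\le2K$ and $D\le c_0f^5$.*

*Proof.* We combine normal forms [13] with a moving arctangent weight of the kind introduced by Alinhac [14]. It suffices to treat smooth solutions. Let $a_p,b_p$ be the Fourier coefficients of $\phi_+,\phi_-$, and write $[x]=\sqrt{1+x^2}$. We use the standard estimate

$$\|F_1F_2\|_{H^s}\lesssim\|F_1\|_{H^1}\|F_2\|_{H^s},\qquad|s|\le1. \tag{11}$$

It remains valid when the $H^s$ weight is centered at any wave number, and when Fourier coefficients are replaced by their moduli. Define

$$|F|_k^2=\sum_p\frac{|F_p|^2}{[\,|p|-k\,]^2},\qquad Q=\sum_\pm|\partial\phi_\pm|_k^2,\qquad I=1+\int Q\,dt .$$

The quantity $Q$ is the energy near resonance.

By Eq. (11) with $s=-1$, every polynomial $P$ in the fields and their conjugates obeys $|\partial P|_k\lesssim Q^{1/2}$. Since $T_\pm$ does not change $|a_p|$ or $|b_p|$, it follows that $|\dot Q|\lesssim Q$. For $\nu\le1$, let $\mathbf 1_\nu(t)$ indicate that $k$ is within $\nu$ of an allowed wave number. Such times have measure $\lesssim\nu/f$ in each unit interval, so

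$$\int\mathbf 1_\nu\,Q\,dt\lesssim\nu I/f. \tag{12}$$

We regularize $1/x$ by $\vartheta(x)=x/\max(x^2,\nu^2)$, so that $1-x\vartheta$ vanishes for $|x|\ge\nu$.

*First we bound the change of $E$ in terms of $I$.* The transverse spin $W=\bar\phi_-\phi_+$ and its current $J=(\bar\phi_-\partial\phi_+-\phi_+\partial\bar\phi_-)/2i$ satisfy

$$\dot W=-(\partial+ik)J+N,\qquad N=-i(1-\kappa)(\rho_+-\rho_-)W .$$

With $j_\pm={\rm Im}\,\bar\phi_\pm\partial\phi_\pm$ and $Y_m=2\,{\rm Re}(iW_m\bar J_m)$, Eq. (2) gives

$$\dot E=-\kappa\langle j_+\partial\rho_-+j_-\partial\rho_+\rangle=-2\kappa\,{\rm Re}\langle\bar J\partial W\rangle=-\kappa\sum_m mY_m .$$

Setting $x=m+k$, we obtain the identity

$$\frac d{dt}\Big(E+\kappa\sum_m m\vartheta|W_m|^2\Big)=\kappa\sum_m m\Big\{(x\vartheta-1)Y_m+f\vartheta'|W_m|^2+2\vartheta\,{\rm Re}\,\bar W_mN_m\Big\}. \tag{13}$$

Split each sum at $|m|=K/2$ and use that $W$ and $N$ are bounded in $H^1$. The correction to $E$ is $\lesssim1/(K\nu)$. The first term on the right is $\lesssim\mathbf 1_\nu Q$, because $|J|_k\lesssim Q^{1/2}$. The second is $\lesssim fK^{-2}+fQ/(K\nu^2)$.

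In the third term, replacing $\vartheta$ by $1/k$ causes an error $\lesssim K^{-2}+Q^{1/2}/(K\nu)$. What remains is $\kappa(1-\kappa)Z/k$, where $Z=\langle(\rho_+-\rho_-)\partial(\rho_+\rho_-)\rangle$. The continuity equations $\dot\rho_\pm=\mp\frac k2\partial\rho_\pm-\partial j_\pm$ give

$$\frac d{dt}\langle\rho_+\rho_-(\rho_++\rho_-)\rangle=2kZ+O(1).$$

The interval lasts at most $K/f$, so integration by parts yields $|\int Z\,dt/k|\lesssim1/(fK)$. Now choose $\nu=K^{-1/4}$. Equation (12) and the Cauchy-Schwarz inequality give

$$|\Delta E|\lesssim IK^{-1/4}/f. \tag{14}$$

*Next we bound $I$,* using a new value of $\nu$. Let $\sigma_p=\arctan(|p|-k)$ for $|p|\ge K/2$, and $\sigma_p=0$ otherwise. The quantity $F=\sum_p\sigma_p(|a_p|^2+|b_p|^2)$ is $O(K^{-2})$. The motion of the weight contributes $-f\tilde Q$ to $\dot F$, where

$$\tilde Q=\sum_{|p|\ge K/2}\frac{|a_p|^2+|b_p|^2}{[\,|p|-k\,]^2},\qquad Q\lesssim K^2\tilde Q+K^{-2}.$$

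Exchanging the components and reflecting $z$ is a symmetry, so we need only treat the nonlinear contribution of the $a_p$. It equals

$$-i\sum_{p+r=p'+r'}(\sigma_{p'}-\sigma_p)\,\bar a_{p'}a_p\,(\bar a_{r'}a_r+\kappa\bar b_{r'}b_r). \tag{15}$$

Put $q=p'-p$, $m=p'-r$ and $x=m+k$. Under $T_\pm$ the two monomials rotate at the frequencies $qm$ and $qx$. Terms with $q=0$ vanish, and the terms of the first kind with $m=0$ cancel under $p\leftrightarrow p'$. We integrate the others by parts in time, using the respective multipliers

$$\mu_1=\frac{\sigma_{p'}-\sigma_p}{qm},\qquad \mu_2=\frac{\sigma_{p'}-\sigma_p}{q}\,\vartheta(x).$$

This leaves a resonant remainder $\lesssim\sum_{|x|\le\nu}(\sum_r|a_{r+m}||b_r|)^2$. By $|m|\le|r+m|+|r|$ and Cauchy-Schwarz, it is $\lesssim\mathbf 1_\nu Q/K^2$.

All other terms are quartic sums with multiplier $\mu_j$ or $\dot\mu_j$, in which at most one field is replaced by $U_\pm\phi_\pm$. A nonzero term has $\max(|p|,|p'|)\ge K/2$, and hence at least two wave numbers $\gtrsim K$. Such a tail of an $H^1$ sequence is $O(K^{-1})$ in $\ell^2$ and $O(K^{-1/2})$ in $\ell^1$. By Young's inequality, a sum is therefore $O(K^{-3})$ in two cases: (a) the multiplier is $O(1/K)$; (b) it is bounded and all four wave numbers are $\gtrsim K$.

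For $\mu_1$ and $\dot\mu_1$, case (a) holds if $|q|$ or $|m|$ is at least $K/16$, and case (b) holds otherwise.

For the second multiplier, $|\mu_2|+|\dot\mu_2|\lesssim1/(\nu^2|q|[x])$. Up to the factor $\nu^{-2}$, case (a) holds if $|q|$ or $|x|$ is at least $K/16$. Otherwise case (b) holds if $|r|\ge K/8$. In the remaining region $p,p'\le-3K/4$, so $\sigma_p=-\arctan(p+k)$ and

$$|\mu_2|+|\dot\mu_2|\lesssim\nu^{-2}[x]^{-1}[p+k]^{-1/2}[p'+k]^{-1/2}.$$

At fixed $m$ the sum is now bounded by a product of two convolutions. Apply Cauchy-Schwarz in $m$, and Eq. (11) with $s=-1/2$ to each convolution. Each $a$ factor, replaced or not, contributes $Q^{1/2}/K$, and each $b$ factor contributes its $H^1$ norm. One of the latter is $O(D)$, because $r\ne r'$ and $\|U_-\phi_-\|_{H^1}\lesssim D$. This region gives $\lesssim DQ/(\nu K)^2$.

Integrating $\dot F$, multiplying by $K^2$ and using Eq. (12), we arrive at

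$$fI\lesssim\frac1{f\nu^2}+\left(\frac\nu f+\frac{\sup D}{\nu^2}\right)I .$$

Take $\nu$ to be a small multiple of $f^2$, and then $c_0$ small. The last term is absorbed on the left, so $I\lesssim f^{-6}$. Equation (14) completes the proof. ∎

Now sum Lemma 3 over $K=K_0,2K_0,4K_0,\dots$ As long as $D\le c_0f^5$, the total change of $E$ after $k=K_0$ is $\lesssim f^{-7}K_0^{-1/4}$. For part (iii), choose $K_0=f^{-72}$. We showed above that $D$ is still exponentially small at that point. Afterwards $D^2\le2E\lesssim f^{11}$, so $D$ never reaches $c_0f^5$, and (iii) follows.

For any fixed $f>0$, the proof of Lemma 3 holds with constants that depend on $f$. Given a small tolerance for $D$, choose $K_0$ large, and then $D(0)$ so small that Gronwall's inequality controls the solution up to $K_0$. This proves Lyapunov stability and completes the theorem.

These results also bear on soliton generation. Switching off the drive leaves domains separated by phase steps of $\pi$, from which the soliton trains of Refs. [2,3] develop. Equation (6) gives the finest regular starting pattern for a given gradient and noise level, and part (iii) shows that Eq. (1) imposes no minimum spacing. In a real cloud the winding is eventually limited by the Rabi average, by transverse excitations, or by the edges, which matter once the relative displacement $k^2\ell^3/2$ approaches the cloud size. We have not determined the state after breakup, the sharp critical winding for $k_*>2$, or the position of the threshold between $G_\infty$ and $2G_\infty$. A measurement of the breakup spacing as a function of the gradient would test Eq. (7) directly.

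---

[1] M. R. Matthews *et al.*, Phys. Rev. Lett. **83**, 3358 (1999); J. Williams *et al.*, Phys. Rev. A **61**, 033612 (2000).

[2] C. Hamner, Y. Zhang, J. J. Chang, C. Zhang, and P. Engels, Phys. Rev. Lett. **111**, 264101 (2013); arXiv:1306.6102.

[3] S. Mossman *et al.*, arXiv:2208.10585.

[4] C. K. Law, C. M. Chan, P. T. Leung, and M.-C. Chu, Phys. Rev. A **63**, 063612 (2001); H. Takeuchi, S. Ishino, and M. Tsubota, Phys. Rev. Lett. **105**, 205301 (2010).

[5] A. Lamacraft, arXiv:0710.1848; R. W. Cherng, V. Gritsev, D. M. Stamper-Kurn, and E. Demler, arXiv:0710.2499.

[6] J. Adriazola and G. Biondini, arXiv:2609.26669.

[7] M. A. Hoefer, J. J. Chang, C. Hamner, and P. Engels, Phys. Rev. A **84**, 041605 (2011).

[8] J. H. Kim, S. W. Seo, and Y. Shin, arXiv:1707.03054.

[9] B. Castaing, Physica B **126**, 212 (1984); R. Ragan and J. Baggett, arXiv:cond-mat/0502211. In the latter, a cube-root length like $\ell$ appears as a domain wall width, and the time for edge effects to reach the center is estimated.

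[10] A. I. Neishtadt, Differ. Equations **23**, 1385 (1987).

[11] C. P. Search and P. R. Berman, Phys. Rev. A **63**, 043612 (2001); S. D. Jenkins and T. A. B. Kennedy, Phys. Rev. A **68**, 053607 (2003); E. Nicklas *et al.*, Phys. Rev. Lett. **107**, 193001 (2011).

[12] E. Faou, L. Gauckler, and C. Lubich, Commun. Partial Differ. Equations **38**, 1123 (2013).

[13] J. Shatah, Commun. Pure Appl. Math. **38**, 685 (1985).

[14] S. Alinhac, Invent. Math. **145**, 597 (2001).
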